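\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bp}[1]{\Big(#1\Big)}

\begin{document}

\title[Brunn-Minkowski on the symmetric group]{The curved Brunn-Minkowski inequality on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brunn-Minkowski inequality for the transposition metric on $S_n$ with curvature of the optimal order $1/n$, as conjectured by Neeranartvong, Novak and Sothanaphan. It follows from a four functions theorem with a curvature term, valid in every finite reflection group. The argument also gives the asymptotically sharp constant in the inequality of Ollivier and Villani on the hypercube.
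\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold of positive Ricci curvature, two distant sets have many midpoints (see, e.g., Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}). This statement is meaningful in any finite connected graph $X$ with its graph distance $d$. A vertex $m$ lies \emph{between} $x$ and $y$ if $d(x,m)+d(m,y)=d(x,y)$, and it is a \emph{midpoint} of $x$ and $y$ if in addition $|d(x,m)-d(m,y)|\le1$. For non-empty $A,B\subseteq X$, let $M(A,B)$ consist of all midpoints of pairs in $A\times B$, and let $d(A,B)$ be the least distance in such a pair. Ollivier and Villani \cite{OV} established the following inequality for the Hamming distance:

\begin{thm}\label{thm:OV}
All non-empty sets $A,B\subseteq\{0,1\}^N$ satisfy
\begin{equation}\label{eq:BM}
\log\#M(A,B)\ge\frac12\log\#A+\frac12\log\#B+\frac K8\,d(A,B)^2
\end{equation}
with $K=1/(2N)$.
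\end{thm}

The constant $K$ plays the role of a lower bound on the Ricci curvature. Consider now the symmetric group $S_n$, $n\ge2$, in which $x$ and $y$ are adjacent if $x^{-1}y$ is a transposition. Maurey's concentration inequality \cite{Maurey} suggests a curvature of order $1/n$, which the coarse Ricci curvature of this graph fails to detect (see Ollivier \cite{Ollivier}). Neeranartvong, Novak and Sothanaphan \cite{NNS} showed that $(\#M(A,B))^2\ge\#A\cdot\#B$ in $S_n$, with an extra factor of $2$ when $A$ and $B$ are disjoint. This amounts to \eqref{eq:BM} with $K=4\log2/(n-1)^2$. They conjectured that one may take $K=c/(n-1)$ for a universal $c>0$, and reduced the conjecture to an unproven concentration inequality for the midpoints of a pair of permutations. We confirm the conjecture by a different route:

\begin{thm}\label{thm:sets}
All non-empty sets $A,B\subseteq S_n$ satisfy \eqref{eq:BM} with $K=\dfrac1{2(n-1)}$.
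\end{thm}

\noindent The order $1/n$ is best possible, see Remark \ref{rem:optimal}. We know of no earlier improvement on the bound in \cite{NNS}. Discrete curvature has also been approached through convexity of the entropy along paths of measures, by Gozlan, Roberto, Samson and Tetali \cite{GRST}, by Samson \cite{Samson}, and in the case of $S_n$ by Erbar, Maas and Tetali \cite{EMT} and by Rapaport and Samson \cite{RS}. The bounds of this kind for $S_n$ that are known to us are again of order $1/n^2$. Moreover, the interpolating measures in these works are not supported on midpoints.

\medskip
Theorem \ref{thm:sets} has a functional counterpart, in the form of the Riemannian Pr\'ekopa-Leindler inequality of \cite{CMS}. Call two midpoints $m,m'$ of $x$ and $y$ \emph{opposite} if $d(m,m')=d(x,y)$. In the hypercube this means that $m'=x+y-m$.

\begin{thm}\label{thm:functions}
Let $f,g,h,k:S_n\to[0,\infty)$. Assume that
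\[
f(x)g(y)\le\exp\left(\frac{d(x,y)^2-1}{32(n-1)}\right)h(m)k(m')
\]
for all $x,y\in S_n$ and all opposite midpoints $m,m'$ of $x$ and $y$. Then
\begin{equation}\label{eq:four}
\Bp{\sum_xf(x)}\Bp{\sum_xg(x)}\le\Bp{\sum_xh(x)}\Bp{\sum_xk(x)}.
\end{equation}
\end{thm}

Our method comes from Halikias, Klartag and Slomka \cite{HKS}, who gave a common proof of the four functions theorem of Ahlswede and Daykin \cite{AD} and the discrete Pr\'ekopa-Leindler inequality of Klartag and Lehec \cite{KL}. They sort the pairs $(x,y)$ by their sum, and let two pairs with the same sum exchange partners before the hypothesis is applied. They also handle the coordinates one at a time, allowing each coordinate of the midpoint to depend on the earlier ones. In the hypercube this gives \eqref{eq:BM} with $K=0$, see \cite[Section 4.2]{HKS}. Here the exchange of partners will carry inequalities from the hypercube to $S_n$, and the curvature term will come from the coordinates in which both values of the midpoint are allowed.

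\medskip
Two permutations have no sum, so a substitute is needed. In the hypercube, the pairs with a given sum are the antipodal pairs of a subcube, and this is the structure that we look for. Write $Q_r=\{0,1\}^r$, and let $\bar x=(1,\dots,1)-x$ be the antipode of $x\in Q_r$.

\begin{defn}\label{def:cube}
A finite connected graph $X$ is \emph{cube-symmetric} if for any $a,b\in X$, with $r=d(a,b)$, there is a map $\phi:Q_r\to X$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\phi$ sends adjacent vertices to adjacent vertices.
\item\label{C2} For each $x\in Q_r$, some automorphism of $X$ sends $(a,b)$ to $(\phi(x),\phi(\bar x))$.
\end{enumerate}
\end{defn}

We will see that $S_n$ is cube-symmetric, and so is the Cayley graph of any finite reflection group with respect to all of its reflections. Given a function $c:\NN\to[-\infty,\infty)$, where $\NN=\{0,1,2,\dots\}$, we say that a graph $X$ \emph{satisfies $\PL(c)$} if \eqref{eq:four} holds for all $f,g,h,k:X\to[0,\infty)$ such that
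\begin{equation}\label{eq:hyp}
f(x)g(y)\le e^{c(d(x,y))}\,h(m)k(m')
\end{equation}
whenever $m,m'$ are opposite midpoints of $x$ and $y$. Put $\rho(0)=0$ and
\[
\rho(\ell)=\max\{\ell/2,\ \ell-1-\log\ell\}\qquad\text{for }\ell\ge1.
\]
Both theorems above are consequences of the next one.

\begin{thm}\label{thm:general}
Let $D\ge1$, and let $X$ be a cube-symmetric graph of diameter at most $D$. Then $X$ satisfies $\PL(c)$ for each of the following functions:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{quad} $c(t)=(t^2-1)/(32D)$;
\item\label{lin} $c(t)=\lambda t-2\lambda^2D$, where $\lambda\ge0$;
\item\label{step} $c(t)=\rho(\ell)^2/(2D)$ for $t\ge\ell$ and $c(t)=-\infty$ for $t<\ell$, where $\ell\in\NN$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:general} is proved in Section \ref{sec:general} and applied to groups in Section \ref{sec:groups}. In Section \ref{sec:related} we sharpen Theorem \ref{thm:OV}, derive an entropy inequality, and list further cube-symmetric graphs.

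\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Most of the work takes place in the hypercube, in Proposition \ref{prop:core} below. Its one-dimensional ingredient is an inequality between eight numbers, in which the case $st=0$ is trivial.

\begin{fact}\label{fact:two}
Let $s,t\ge0$, and let $f_\eps,g_\eps,h_\eps,k_\eps\ge0$ satisfy, for both $\eps\in\{0,1\}$,
\begin{equation}\label{eq:two}
f_\eps g_\eps\le h_\eps k_\eps,\qquad
f_\eps g_{1-\eps}\le e^s\,h_{1-\eps}k_\eps,\qquad
f_\eps g_{1-\eps}\le e^t\,h_\eps k_{1-\eps}.
\end{equation}
Then $(f_0+f_1)(g_0+g_1)\le e^{st/4}(h_0+h_1)(k_0+k_1)$.
\end{fact}

\begin{proof}
Set $u=f_0g_1$, $v=f_1g_0$, $P=h_0k_1$, $P'=h_1k_0$ and $T=h_0k_0+h_1k_1$. By symmetry we may assume that $u\ge v$. The first inequality in \eqref{eq:two} gives $uv\le PP'$, and it also shows that it is enough to prove
\[
T+u+v\le e^{st/4}(T+P+P').
\]
Let $U=\max\{P,P'\}$.

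\smallskip
\noindent\underline{Case 1}: $u\le U$. From $(U-u)(U-v)\ge0$ we get $U(u+v)\le U^2+PP'=U(P+P')$. Hence $u+v\le P+P'$, which is also clear when $U=0$. (This step is \cite[Fact 2.1]{HKS}.)

\smallskip
\noindent\underline{Case 2}: $u>U$. By \eqref{eq:two} we may write $P'=ue^{-4\alpha}$ and $P=ue^{-4\beta}$ with $0<\alpha\le s/4$ and $0<\beta\le t/4$. We have $v\le PP'/u$, $u+PP'/u\ge P+P'$ and $T\ge2\sqrt{PP'}$. Therefore
\[
\frac{T+u+v}{T+P+P'}\le\frac{2\sqrt{PP'}+u+PP'/u}{2\sqrt{PP'}+P+P'}
=\left(\frac{1+e^{-2\alpha-2\beta}}{e^{-2\alpha}+e^{-2\beta}}\right)^2
=\frac{\cosh^2(\alpha+\beta)}{\cosh^2(\alpha-\beta)}.
\]
The even function $z^2-2\log\cosh z$ increases on $[0,\infty)$, so the last ratio is at most $e^{(\alpha+\beta)^2-(\alpha-\beta)^2}=e^{4\alpha\beta}\le e^{st/4}$.
\end{proof}

If $m$ lies between $x$ and $y$, we refer to $(d(x,m),d(m,y))\in\NN^2$ as the \emph{type} of the triple $(x,m,y)$. Let $e_1,e_2$ be the standard basis of $\ZZ^2$. For a set $R\subseteq\NN^2$, a function $V:R\to\RR$ and a point $z\in R$, define
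\[
\partial_jV(z)=\begin{cases}\max\{V(z+e_j)-V(z),\,0\},& z+e_j\in R\\ +\infty,&\text{otherwise.}\end{cases}
\]
We use the convention $0\cdot\infty=0$.

\begin{prop}\label{prop:core}
Let $(0,0)\in R\subseteq\NN^2$, and let $V_0,\dots,V_r:R\to\RR$ satisfy
\begin{equation}\label{eq:HJ}
V_{i-1}\ge V_i+\tfrac14\,\partial_1V_i\cdot\partial_2V_i\quad\text{on }R,\qquad i=1,\dots,r.
\end{equation}
Let $f,g,h,k:Q_r\to[0,\infty)$, and assume that every triple $(x,m,y)$ of type $z\in R$ satisfies
\begin{equation}\label{eq:type}
f(x)g(y)\le e^{V_r(z)}\,h(m)k(x+y-m).
\end{equation}
Then
\[
\Bp{\sum_xf(x)}\Bp{\sum_xg(x)}\le e^{V_0(0,0)}\Bp{\sum_xh(x)}\Bp{\sum_xk(x)}.
\]
\end{prop}

\begin{proof}
We use induction on $r$. When $r=0$ the conclusion coincides with \eqref{eq:type}. For $r\ge1$ define $\tilde f(x)=f(x,0)+f(x,1)$ on $Q_{r-1}$, and likewise $\tilde g,\tilde h,\tilde k$. It suffices to check that these four functions satisfy \eqref{eq:type} with $V_{r-1}$ in place of $V_r$.

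Fix a triple $(x,m,y)$ in $Q_{r-1}$ of type $z\in R$. Put $m'=x+y-m$, $s=\partial_1V_r(z)$, $t=\partial_2V_r(z)$ and
\[
f_\eps=e^{-V_r(z)}f(x,\eps),\qquad g_\eps=g(y,\eps),\qquad h_\eps=h(m,\eps),\qquad k_\eps=k(m',\eps).
\]
Append to $(x,m,y)$ the last coordinates $(\eps,\eps,\eps)$, $(\eps,1-\eps,1-\eps)$ or $(\eps,\eps,1-\eps)$. The resulting triples in $Q_r$ have types $z$, $z+e_1$ and $z+e_2$ respectively. Thus \eqref{eq:type} yields the first inequality in \eqref{eq:two}, the second one if $s<\infty$, and the third one if $t<\infty$.

If $s=0$ or $t=0$, then adding four of these inequalities gives $(f_0+f_1)(g_0+g_1)\le(h_0+h_1)(k_0+k_1)$. Otherwise $s$ and $t$ are both finite, by \eqref{eq:HJ}, and Fact \ref{fact:two} applies. In both cases,
\[
\tilde f(x)\tilde g(y)\le e^{V_r(z)+st/4}\,\tilde h(m)\tilde k(m')\le e^{V_{r-1}(z)}\,\tilde h(m)\tilde k(m').\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cube}
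Let $D\ge1$, let $0\le r\le D$, and let $c$ be one of the functions in Theorem \ref{thm:general}. Then $Q_r$ satisfies $\PL(2c)$.
\end{lem}

\begin{proof}
Let $f,g,h,k$ satisfy \eqref{eq:hyp} on $Q_r$ with $2c$ in place of $c$. In each case we exhibit a solution of \eqref{eq:HJ} with $V_0(0,0)=0$ for which \eqref{eq:type} holds. The types corresponding to midpoints form the set $R_0=\{(p,q)\in\NN^2\,;\,|p-q|\le1\}$.

For \ref{quad} and \ref{lin} we take $R=R_0$ and $V_i(p,q)=v_i(\max\{p,q\})$, with $v_i$ non-decreasing on $[0,\infty)$. If $p\ne q$ then one of $\partial_1V_i,\partial_2V_i$ vanishes at $(p,q)$, and if $p=q$ then both equal $v_i(p+1)-v_i(p)$. Since $\max\{p,q\}\ge(p+q)/2$, it is enough to have, for all $p,t\in\NN$,
\begin{equation}\label{eq:v}
v_{i-1}(p)-v_i(p)\ge\tfrac14\big(v_i(p+1)-v_i(p)\big)^2,\qquad v_0(0)=0,\qquad v_r(t/2)\ge2c(t).
\end{equation}
In case \ref{lin} these conditions hold for $v_i(p)=4\lambda p-4\lambda^2i$. In case \ref{quad} set
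\[
v_i(p)=a_i\Bp{p^2+\frac14}-\frac1{8D},\qquad a_i=\frac1{2(D+i)}.
\]
Then $v_0(0)=0$. The first condition in \eqref{eq:v} reads $(a_{i-1}-a_i)(p^2+\frac14)\ge a_i^2(p+\frac12)^2$. It holds because $a_{i-1}-a_i=2a_{i-1}a_i\ge2a_i^2$ and $2(p^2+\frac14)\ge(p+\frac12)^2$. As $a_r\ge1/(4D)$, we also have
\[
v_r(t/2)\ge\frac{t^2+1}{16D}-\frac1{8D}=2c(t).
\]

We turn to \ref{step}. Let $\omega_j=0$ for $j\le0$, and for $j\ge1$ let $\omega_j$ be the positive solution of
\[
\omega_j-\omega_{j-1}=1/\omega_j.
\]
For $j\ge1$ we have $\omega_j\ge1$ and $\omega_j^2-\omega_{j-1}^2=2-\omega_j^{-2}$. This gives first $\omega_j^2\ge j$, and then $\omega_j^2\ge2j-\sum_{i=1}^j1/i\ge2j-1-\log j$. Hence $\omega_L^2\ge\rho(\ell)$ for $L=\lceil\ell/2\rceil$. Put $\gamma=2\omega_L^2/D$ and
\[
R=R_0\cup\{0,\dots,L\}^2,\qquad V_i(p,q)=\gamma\big(\omega_L^2-\omega_{L-p}\,\omega_{L-q}\big)-\frac{\gamma^2i}4.
\]
Clearly $V_0(0,0)=0$. If $p,q<L$ then
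\[
\partial_1V_i(p,q)\cdot\partial_2V_i(p,q)=\frac{\gamma\,\omega_{L-q}}{\omega_{L-p}}\cdot\frac{\gamma\,\omega_{L-p}}{\omega_{L-q}}=\gamma^2.
\]
At any other point of $R$, adding one to a smallest coordinate leads to a point of $R$ with the same value of $V_i$, so the product vanishes. This proves \eqref{eq:HJ}.

It remains to verify \eqref{eq:type} for a triple $(x,m,y)$ of type $(p,q)\in R$. If $p+q<\ell$ then $f(x)g(y)=0$, by the hypothesis applied to any two opposite midpoints of $x$ and $y$. If $p+q\ge\ell$ then $p+q\ge2L-1$, which forces $(p,q)\in R_0$ and $\max\{p,q\}\ge L$. So $m$ is a midpoint, and
\[
V_r(p,q)\ge\gamma\,\omega_L^2-\frac{\gamma^2D}4=\frac{\omega_L^4}D\ge2c(p+q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $f,g,h,k:X\to[0,\infty)$ satisfy \eqref{eq:hyp}. Consider first an isometric embedding $\psi:Q_r\to X$. Necessarily $r\le D$. For $x\in Q_r$ put
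\[
F(x)=f(\psi(x))\,g(\psi(\bar x)),\qquad H(x)=h(\psi(x))\,k(\psi(\bar x)).
\]
Let $m,m'$ be opposite midpoints of $x$ and $y$ in $Q_r$. Then $\overline{m'},\overline m$ are opposite midpoints of $\bar y$ and $\bar x$, and $\psi$ preserves both relations. We now exchange partners as in \cite[Section 2]{HKS}. Omitting $\psi$ from the notation,
\begin{align*}
F(x)F(\bar y)&=f(x)g(y)\cdot f(\bar y)g(\bar x)\\
&\le e^{2c(d(x,y))}\,h(m)k(m')\cdot h(\overline{m'})k(\overline m)
=e^{2c(d(x,y))}\,H(m)H(\overline{m'}).
\end{align*}
Lemma \ref{lem:cube} therefore applies to the four functions $F(x),F(\bar x),H(x),H(\bar x)$ of $x\in Q_r$. Taking a square root, we obtain
\begin{equation}\label{eq:fiber}
\sum_{x\in Q_r}f(\psi(x))\,g(\psi(\bar x))\le\sum_{x\in Q_r}h(\psi(x))\,k(\psi(\bar x)).
\end{equation}

Next, let $\Gamma$ be the automorphism group of $X$, let $O\subseteq X\times X$ be the $\Gamma$-orbit of a pair $(a,b)$, and let $\phi:Q_r\to X$ be as in Definition \ref{def:cube}. By \ref{C1} the map $\phi$ does not increase distances. Together with \ref{C2} this gives, for $x,y\in Q_r$,
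\[
r=d(\phi(x),\phi(\bar x))\le d(\phi(x),\phi(y))+d(\phi(y),\phi(\bar x))\le d(x,y)+d(y,\bar x)=r.
\]
Equality holds throughout, so $\phi$ is an isometric embedding. Sum \eqref{eq:fiber} over the embeddings $\psi=\theta\circ\phi$ with $\theta\in\Gamma$. By \ref{C2}, for each $x\in Q_r$ the pair $(\psi(x),\psi(\bar x))$ runs over $O$, visiting every element $\#\Gamma/\#O$ times. Consequently,
\begin{equation}\label{eq:orbit}
\sum_{(u,v)\in O}f(u)g(v)\le\sum_{(u,v)\in O}h(u)k(v).
\end{equation}
The orbits partition $X\times X$, and \eqref{eq:four} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:sets} and \ref{thm:functions}}\label{sec:groups}

To apply Theorem \ref{thm:general} we need cubes in $S_n$. They come from the classical factorization of a group element into two involutions, which Carter \cite{Carter} used to classify the conjugacy classes of Weyl groups. For general reflection groups, though not for $S_n$, we rely on two known facts about a finite group $W$ generated by orthogonal reflections of $\RR^N$:
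\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The pointwise stabilizer in $W$ of a subspace is generated by the reflections that it contains \cite[Theorem 1.12]{Humphreys}.
\item\label{F2} Every element of $W$ has the form $w_1w_2$, where $w_1,w_2\in W$ and $w_1^2=w_2^2=1$. See \cite{Carter} for Weyl groups and \cite[Section 3.2]{GP} in general.
\end{enumerate}

\begin{lem}\label{lem:groups}
The graph $S_n$ is cube-symmetric and has diameter $n-1$. More generally, the Cayley graph of a finite reflection group $W$ of $\RR^N$, with respect to all of its reflections, is cube-symmetric and has diameter at most $N$.
\end{lem}

\begin{proof}
Fix two elements $a,b$ and let $w=a^{-1}b$. We claim that there is a factorization into reflections (transpositions, in the case of $S_n$)
\begin{equation}\label{eq:factor}
w=\sigma_1\cdots\sigma_p\,\tau_1\cdots\tau_q,\qquad p+q=d(a,b),
\end{equation}
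in which the $\sigma_i$ commute with each other and the $\tau_j$ commute with each other.

In $S_n$, the distance $d(a,b)$ equals $n$ minus the number of cycles of $w$, so the diameter is $n-1$. Multiply the $j-1$ adjacent transpositions of $\{1,\dots,j\}$ in the order
\[
\big[(1\,2)(3\,4)\cdots\big]\,\big[(2\,3)(4\,5)\cdots\big].
\]
Each factor merges two cycles, so the result is a $j$-cycle. After relabeling, this factorizes any $j$-cycle. The cycles of $w$ have disjoint supports, and we obtain \eqref{eq:factor} by collecting their first brackets and their second brackets.

For a general $W$, let $U$ be the orthogonal complement of the space of fixed vectors of $w$. A product of $r$ reflections fixes a subspace of codimension at most $r$, hence $\dim U\le d(a,b)$. By \ref{F1} and \ref{F2} we may write $w=w_1w_2$, where $w_i^2=1$ and $w_i$ fixes $U^\perp$ pointwise. Let $U_i\subseteq U$ be the $(-1)$-eigenspace of $w_i$. A vector in $U_1\cap U_2$ is fixed by $w$ and lies in $U$, so it is zero. Thus $\dim U_1+\dim U_2\le\dim U$. If $w_i\ne1$, then by \ref{F1} some reflection $\sigma\in W$ has its normal vector in $U_i$, and the $(-1)$-eigenspace of $\sigma w_i$ is the orthogonal complement of this vector in $U_i$. By induction, $w_i$ is a product of $\dim U_i$ reflections with orthogonal normals, and these commute. We have factorized $w$ as required into at most $\dim U\le d(a,b)$ reflections. Their number is then exactly $d(a,b)$, and $d(a,b)=\dim U\le N$. The claim is proved.

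For $\alpha\in Q_p$ and $\beta\in Q_q$ write $\sigma^\alpha=\prod_i\sigma_i^{\alpha_i}$ and $\tau^\beta=\prod_j\tau_j^{\beta_j}$, and define
\[
\phi(\alpha,\beta)=a\,\sigma^\alpha\tau^\beta.
\]
The set of reflections is invariant under conjugation. It follows that changing one coordinate multiplies $\phi$ on the right by a reflection, which is \ref{C1}. It also follows that left and right translations are automorphisms of the graph. The automorphism
\[
z\longmapsto(a\sigma^\alpha a^{-1})\,z\,\tau^\beta
\]
sends $a$ to $\phi(\alpha,\beta)$. By \eqref{eq:factor} and the commutation relations, it sends $b=aw$ to $a\,\sigma^{\bar\alpha}\tau^{\bar\beta}=\phi(\bar\alpha,\bar\beta)$. This is \ref{C2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sets} and \ref{thm:functions}]
By Lemma \ref{lem:groups}, Theorem \ref{thm:functions} is Theorem \ref{thm:general}\ref{quad} with $D=n-1$. For Theorem \ref{thm:sets}, let $X$ and $D$ be as in Theorem \ref{thm:general}, let $A,B\subseteq X$ be non-empty, and set $\ell=d(A,B)$. The functions
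\[
f=\one_A,\qquad g=\one_B,\qquad h=k=e^{-\rho(\ell)^2/(4D)}\,\one_{M(A,B)}
\]
satisfy \eqref{eq:hyp} with $c$ as in \ref{step}. Therefore
\begin{equation}\label{eq:rho}
\log\#M(A,B)\ge\frac12\log\#A+\frac12\log\#B+\frac{\rho(\ell)^2}{4D}.
\end{equation}
Since $\rho(\ell)\ge\ell/2$, we obtain \eqref{eq:BM} with $K=1/(2D)$. Now take $X=S_n$ and $D=n-1$.
\end{proof}

\begin{rem}\label{rem:optimal}
Let $p=\lfloor n/2\rfloor$. Let $A$ and $B$ consist of the permutations that map $\{1,\dots,p\}$ onto $\{1,\dots,p\}$ and onto $\{p+1,\dots,2p\}$, respectively. A transposition changes at most one element of the image, so $d(A,B)\ge p$. Also $\#A=\#B\ge2^{-n}n!$, while $\#M(A,B)\le n!$. Hence \eqref{eq:BM} can hold in $S_n$ only if $K\le(8\log2)\,n/p^2=O(1/n)$. We do not know the best numerical constant.
\end{rem}

\section{Related inequalities}\label{sec:related}

\subsection{The hypercube}
In the hypercube itself we may use Lemma \ref{lem:cube} directly, with $r=D=N$, and this doubles the last term in \eqref{eq:rho}:

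\begin{thm}\label{thm:cube}
If $A,B\subseteq\{0,1\}^N$ are non-empty and $\ell=d(A,B)$, then
\[
\log\#M(A,B)\ge\frac12\log\#A+\frac12\log\#B+\frac{\rho(\ell)^2}{2N}.
\]
\end{thm}

\noindent Thus Theorem \ref{thm:OV} always holds with $K=1/N$, and it holds with $K=(4-o(1))/N$ as $\ell\to\infty$, uniformly in $N$. The number $4$ cannot be increased. Indeed, take
\[
A=\Big\{x\,;\,\sum_ix_i\le\frac{N-\ell}2\Big\},\qquad B=\Big\{x\,;\,\sum_ix_i\ge\frac{N+\ell}2\Big\},
\]
where $N-\ell$ is even, $\ell/\sqrt N\to\infty$ and $\ell/N\to0$. By the moderate deviation estimate for the binomial distribution, $\log\#A=\log\#B=N\log2-(1+o(1))\,\ell^2/(2N)$, whereas $\#M(A,B)\le2^N$.

\subsection{An entropy inequality}
Write $\Ent$ for the Shannon entropy of a probability measure, or of a random variable, on $X$. Ollivier and Villani \cite{OV} proved an entropic form of Theorem \ref{thm:OV}, in which $d(A,B)$ is replaced by the transportation distance $W_1$. By a standard duality argument, Theorem \ref{thm:general} yields inequalities of this kind.

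\begin{thm}\label{thm:entropy}
Let $X$ and $D$ be as in Theorem \ref{thm:general}, and let $c$ be as in \ref{quad} or \ref{lin}. For any probability measures $\mu_0,\mu_1$ on $X$ there are random vertices $x,y,m$ such that $x$ has law $\mu_0$, $y$ has law $\mu_1$, $m$ is a midpoint of $x$ and $y$, and
\[
\Ent(m)\ge\frac12\Ent(\mu_0)+\frac12\Ent(\mu_1)+\frac12\,\EE\,c(d(x,y)).
\]
\end{thm}

\begin{proof}
Let $\Pi$ be the set of laws of quadruples $(x,y,m,m')$ in which $x,y$ have laws $\mu_0,\mu_1$ and $m,m'$ are opposite midpoints of $x$ and $y$. This set is compact and convex. It is non-empty, because any two vertices lie in an isometrically embedded cube. For $\pi\in\Pi$ and $u,v:X\to\RR$ let
\[
\Phi(\pi,u,v)=\log\sum e^u+\log\sum e^v-\EE_\pi\big[u(m)+v(m')+c(d(x,y))\big].
\]
Recall that $\Ent(\mu)=\inf_u\big(\log\sum e^u-\int u\,d\mu\big)$. Hence $\inf_{u,v}\Phi=\Ent(m)+\Ent(m')-\EE_\pi c(d(x,y))$.

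Now fix $u$ and $v$. By linear programming duality there are $\alpha,\beta:X\to\RR$ such that
\[
\alpha(x)+\beta(y)\le u(m)+v(m')+c(d(x,y))
\]
for all opposite midpoints $m,m'$ of any $x$ and $y$, and such that $\int\alpha\,d\mu_0+\int\beta\,d\mu_1$ is the minimum over $\Pi$ of the expectation of the right-hand side. Theorem \ref{thm:general}, applied to $e^\alpha,e^\beta,e^u,e^v$, shows that
\[
\max_\pi\Phi\ge\log\sum e^\alpha-\int\alpha\,d\mu_0+\log\sum e^\beta-\int\beta\,d\mu_1\ge\Ent(\mu_0)+\Ent(\mu_1).
\]
The function $\Phi$ is continuous, affine in $\pi$ and convex in $(u,v)$. By the minimax theorem, some $\pi\in\Pi$ satisfies $\inf_{u,v}\Phi\ge\Ent(\mu_0)+\Ent(\mu_1)$. Of $m$ and $m'$, keep the one with the larger entropy.
\end{proof}

With \ref{lin} and $\lambda=W_1(\mu_0,\mu_1)/(4D)$, the gain in entropy is at least $W_1(\mu_0,\mu_1)^2/(16D)$. With \ref{quad} it is at least $(W_2(\mu_0,\mu_1)^2-1)/(64D)$, where $W_2$ is the quadratic transportation distance. The theorem does not assert that the coupling of $x$ and $y$ is optimal for either distance.

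\subsection{Other graphs}
Inequality \eqref{eq:rho} and Theorem \ref{thm:entropy} apply to the following graphs as well. In the first two examples any two ordered pairs at the same distance are related by an automorphism, so \ref{C2} only requires that $d(\phi(x),\phi(\bar x))=r$.

\begin{enumerate}[label=(\roman*)]
\item \emph{Subspaces of a given dimension in a finite vector space}, with $d(a,b)=\dim a-\dim(a\cap b)$. Extend a basis of $a\cap b$ by $u_1^0,\dots,u_r^0$ to a basis of $a$, and by $u_1^1,\dots,u_r^1$ to a basis of $b$. Let $\phi(x)$ be spanned by $a\cap b$ and $u_1^{x_1},\dots,u_r^{x_r}$.

\item \emph{Matrices of a given size over a finite field}, with $d(a,b)=\operatorname{rank}(b-a)$. Write $b-a=\sum_{i=1}^ru_iv_i^T$ and set $\phi(x)=a+\sum_ix_iu_iv_i^T$.

\item \emph{Perfect matchings of $2n$ points}, two of which are adjacent if they differ in exactly two edges. Here $d(a,b)$ is $n$ minus the number of cycles of the multigraph $a\cup b$, and the lengths of these cycles determine the pair $(a,b)$ up to a permutation of the points. Fix a proper two-coloring of $a\cup b$. The matchings that respect this coloring form an isometric copy of $S_n$. In the cube given by Lemma \ref{lem:groups}, all antipodal pairs have the same cycle lengths as $(a,b)$.
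\end{enumerate}

\begin{rem}
The term $-1$ in Theorem \ref{thm:functions} cannot be dropped, even at the price of a larger denominator. Suppose that $S_n$ satisfied $\PL(\kappa t^2)$ for some $\kappa>0$, and let $\nu$ be the uniform measure. The proof of Theorem \ref{thm:entropy} would give $\kappa W_2(\mu,\nu)^2\le\Ent(\nu)-\Ent(\mu)$ for every $\mu$. It is well known that this fails on a finite space: if $\mu$ is obtained from $\nu$ by moving a mass $\delta$ along one edge, the left-hand side is at least $\kappa\delta$ and the right-hand side is $O(\delta^2)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede and D. E. Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

\bibitem{Carter} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

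\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{Pr\'ekopa-Leindler type inequalities on Riemannian manifolds, Jacobi fields, and optimal transport}, Ann. Fac. Sci. Toulouse Math. \textbf{15} (2006), 613--635.

\bibitem{EMT} M. Erbar, J. Maas and P. Tetali, \emph{Discrete Ricci curvature bounds for Bernoulli-Laplace and random transposition models}, Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015), 781--800.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, \emph{Displacement convexity of entropy and related inequalities on graphs}, Probab. Theory Related Fields \textbf{160} (2014), 47--94.

\bibitem{HKS} D. Halikias, B. Klartag and B. A. Slomka, \emph{Discrete variants of Brunn-Minkowski type inequalities}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021), 267--279.

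\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KL} B. Klartag and J. Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019), 85--107.

\bibitem{Maurey} B. Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A679--A681.

\bibitem{NNS} W. Neeranartvong, J. Novak and N. Sothanaphan, \emph{A curved Brunn-Minkowski inequality for the symmetric group}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{Ollivier} Y. Ollivier, \emph{A survey of Ricci curvature for metric spaces and Markov chains}, Adv. Stud. Pure Math. \textbf{57} (2010), 343--381.

\bibitem{OV} Y. Ollivier and C. Villani, \emph{A curved Brunn-Minkowski inequality on the discrete hypercube, or: what is the Ricci curvature of the discrete hypercube?}, SIAM J. Discrete Math. \textbf{26} (2012), 983--996.

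\bibitem{RS} M. Rapaport and P.-M. Samson, \emph{Criteria for entropic curvature on graph spaces}, arXiv preprint, 2023.

\bibitem{Samson} P.-M. Samson, \emph{Entropic curvature on graphs along Schr\"odinger bridges at zero temperature}, Probab. Theory Related Fields \textbf{184} (2022), 859--937.

\end{thebibliography}

\end{document}
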